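\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gn}{\mathbb G_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\hG}{\widehat G}
\newcommand{\hk}{\widehat k}
\newcommand{\tu}{\widetilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}
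\title{The support size of the unconstrained Gaussian NPMLE:\\ exact order at every bounded prior in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the number of atoms of the unconstrained nonparametric maximum likelihood estimator (NPMLE) for $d$-dimensional Gaussian location mixtures, at every compactly supported prior. With $n$ observations it is $(\log n)^{d/2}+A_n$, where $A_n$ is the least $s$ for which some $s$-component mixture is within squared Hellinger distance $s/n$ of the truth. The upper and lower bounds match up to constants depending only on $d$ and the radius of the prior. In particular, the NPMLE fits $\Theta((\log n)^{d/2})$ components to a finite mixture and $\Theta((\frac{\log n}{\log\log n})^d)$ components in the worst case. Its number of atoms also gives an observable bound on its own estimation error.

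The proof writes the number of atoms as a sum of leverage scores and controls these by the curvature of the maximized likelihood as a function of the data. Two further ingredients make the count sharp. One is a volume inequality for translations, which handles the sparse tails of the sample. The other places the cone of mixtures at any finite mixture inside an ellipsoid of small trace, and is used for both the upper and the lower bound.
\end{abstract}

\section{Introduction}

Given observations $X_1,\dots,X_n\in\R^d$, the nonparametric maximum likelihood estimator (NPMLE) \cite{KW} fits a Gaussian location mixture by solving
\begin{equation}\label{eq:npmle}
\hG\in\operatorname*{arg\,max}_{G\in\cP(\R^d)}\sum_{i=1}^n\log p_G(X_i),\qquad p_G=G*N(0,I_d).
\end{equation}
This program specifies neither the number of components nor their range, yet it returns a finite mixture. It therefore performs model selection implicitly, and the basic structural question is which size $\hk:=|\supp\hG|$ it selects.

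In one dimension, $\hk\le n$ always \cite{Lin}, and $\hk=O(\log n)$ with high probability under a subgaussian prior \cite{PW}. The latter property is called self-regularization. Its proof is deterministic and has no analogue for $d\ge2$, where bounded data sets can force arbitrarily many atoms \cite{PS}.

Han, Shen and Wu \cite{HSW} recently established self-regularization in every dimension for the estimator \emph{constrained} to a known cube containing the support of the prior. It has $O_\Prob((\frac{\log n}{\log\log n})^d)$ atoms, and $O_\Prob(1)$ atoms at a fixed finite mixture. They ask for the behavior of the unconstrained estimator \eqref{eq:npmle}, and expect both properties to be weaker. Their results also leave open what happens between finite mixtures and the worst case.

We answer these questions for \eqref{eq:npmle} at every compactly supported prior. There are three contributions.
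\begin{enumerate}
\item \emph{The exact order at every prior.} We prove matching upper and lower bounds
\[
\hk\asymp(\log n)^{d/2}+(\text{number of components needed to approximate the truth}).
\]
\item \emph{Self-regularization and structural adaptation without constraints.} Removing the constraint costs only a constant factor in the worst case. At finite mixtures it raises the support size from $O_\Prob(1)$ to order exactly $(\log n)^{d/2}$.
\item \emph{An observable error bound.} The squared Hellinger error is $O_\Prob(\hk/n)$, uniformly over priors of a given radius.
\end{enumerate}

\subsection{Model and main theorems}

Fix $d\ge1$ and $\gamma\ge1$. Let $B_t$ be the closed ball of radius $t$ about $0\in\R^d$, and let $K=B_\gamma$. The observations are iid from $p_\star=p_{G_\star}$ with $G_\star\in\cP(K)$. The estimator \eqref{eq:npmle} does not use $K$. It is almost surely unique (\cite{Wang}; see also Lemma~\ref{lem:curv}).

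Let $\cP_s(K)$ be the distributions on $K$ with at most $s$ atoms, and let $H^2(p,q)=\int(\sqrt p-\sqrt q)^2$. For $n\ge3$, put $L_n=\log n/\log\log n$ and
\begin{equation}\label{eq:D}
A_n=\min\Big\{s\ge1:\ \min_{G\in\cP_s(K)}H^2(p_G,p_\star)\le\frac sn\Big\},\qquad D_n=(\log n)^{d/2}+A_n .
\end{equation}
Thus $A_n=A_n(G_\star)$ is the model size at which an oracle balances approximation error against estimation error. It is a prior-by-prior version of the statistical degree of \cite{PW}.

\begin{theorem}[Exact order of the support size]\label{thm:main}
There are constants $c,C>0$ and a sequence $\eta_n\to0$, depending only on $(d,\gamma)$, such that for all $n\ge3$ and $G_\star\in\cP(K)$,
\begin{equation}\label{eq:main}
cD_n\le\E\,\hk\le CD_n,
\end{equation}
and
\begin{equation}\label{eq:mainprob}
\Prob(\hk\le tD_n)\le C\sqrt t+\eta_n\qquad\text{for all }t>0.
\end{equation}
Consequently $\hk=\Theta_\Prob(D_n)$, uniformly over $\cP(K)$.
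\end{theorem}

\begin{theorem}[Self-regularization and structural adaptation]\label{thm:examples}
Let $G_\star\in\cP(K)$. In (i) and (ii) the constants depend only on $(d,\gamma)$.
\begin{enumerate}
\item[(i)] For every $G_\star$, $\ \E\,\hk\le CL_n^d$.
\item[(ii)] If $G_\star$ has $s$ atoms, then $\ c(\log n)^{d/2}\le\E\,\hk\le C\big((\log n)^{d/2}+s\big)$.
\item[(iii)] Let $1\le j\le d$. Suppose that $G_\star$ is fixed, is supported on a $j$-dimensional affine subspace, and dominates a positive multiple of Lebesgue measure on a ball of that subspace. Then $\ \E\,\hk\asymp(\log n)^{d/2}+L_n^j$.
\end{enumerate}
\end{theorem}

Part (ii) needs no separation between atoms and no lower bound on their weights, and $s$ may grow with $n$. Part (iii) with $j=d$ shows that (i) is sharp. It also shows a transition at half the ambient dimension. For $j\le d/2$ the NPMLE has the same order of size as for a single Gaussian, while for $j>d/2$ the intrinsic dimension determines the size.

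\begin{corollary}[The number of atoms bounds the error]\label{cor:ball}
For each $\alpha\in(0,1)$ there is $C_\alpha=C_\alpha(d,\gamma)$ such that, for all large $n$,
\[
\inf_{G_\star\in\cP(K)}\Prob\Big(H^2(p_{\hG},p_\star)\le C_\alpha\frac{\hk}n\Big)\ge1-\alpha .
\]
The expected squared radius of this confidence ball is $O(D_n/n)$.
\end{corollary}

\subsection{Prior and related work}

The proofs in \cite{PW,HSW} count complex critical points of the function in the first-order optimality condition. On a ball of radius $R$ this yields bounds of order $R^{2d}$, the volume of a complex ball. Without a constraint the relevant radius is $R\asymp\sqrt{\log n}$, and Theorem~\ref{thm:examples}(ii) requires the real volume $R^d$. We therefore take a different route. From \cite{HSW} we use one inequality between moments and Hellinger distance. That paper also points to an unpublished manuscript asserting that $\hk$ diverges at a point mass, which we do not use.

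The closest precursor of our method is due to Jiang \cite{Jiang}. That work treats a compactly constrained NPMLE whose likelihood terms carry auxiliary Gamma weights. It shows that atoms force curvature of the optimal value in the weights, and it applies the area formula to obtain $O(L_n^d+\log n)$ atoms. Lemma~\ref{lem:curv} and \eqref{eq:area} adapt these ideas to the positions of the data. Wang \cite{Wang} had earlier used differentiability in the data to prove uniqueness. Moving the data reveals only the gradients of the relevant functions, and the main work is to recover their values.

The link between the size of a fit and Stein's identity comes from shape-restricted regression \cite{MW}. In that setting Bellec \cite{Bel} constructed confidence balls analogous to Corollary~\ref{cor:ball}. The nearly independent scores behind the term $(\log n)^{d/2}$ are those that make the likelihood ratio diverge in Hartigan's example \cite{Har}.

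For the Hellinger risk of the NPMLE, see \cite{SG}, the sharp minimax rates in \cite{HM,WL}, the parametric rate under a constraint in \cite{ZV}, and the local bounds in \cite{HMQ}. Of these we need only \cite{SG}. Approximation by finite mixtures is studied in \cite{MWY}, and our estimates of $A_n$ use the same kind of moment argument.

\paragraph{Notations}
Throughout, $R=\sqrt{\log n}$ and $n$ is large. Constants $c,C$ and all $o(1)$ terms are deterministic and uniform over $G_\star\in\cP(K)$. We write $|\cdot|$ for Euclidean norms, $\|f\|$ for the norm of $L_2(p_\star)$, and $\sigma_1\ge\sigma_2\ge\cdots$ for singular values. Put
\[
\E_\star f=\int fp_\star,\qquad \sum_if=\sum_{i=1}^nf(X_i),\qquad \Gn f=n^{-1/2}\Big(\sum_if-n\E_\star f\Big).
\]
For a finite measure $G$, let
\[
r_G(x)=\int e^{\theta\cdot x-|\theta|^2/2}dG(\theta),\qquad r_\star=r_{G_\star},\qquad u_G=\frac{r_G}{r_\star}=\frac{p_G}{p_\star},
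\]
and write $u_\theta$ when $G$ is the unit mass at $\theta$. Then $\E_\star u_G=G(\R^d)$ and $\nabla u_\theta=(\theta-m_\star)u_\theta$, where $m_\star=\nabla\log r_\star$ is the posterior mean. We have $|m_\star|\le\gamma$ and $0\preceq\nabla m_\star\preceq\gamma^2I$. The higher derivatives of $m_\star$ are posterior cumulants, hence bounded. On any ball $B_{CR}$, both $r_\star$ and $1/r_\star$ are at most $n^{o(1)}$.

\paragraph{Organization of the paper}
Section~\ref{sec:curv} relates $\hk$ to curvature, Section~\ref{sec:outline} outlines the proof, and Section~\ref{sec:disc} discusses open problems. Sections~\ref{sec:cone}--\ref{sec:lower} prove four propositions, which are combined in Section~\ref{sec:proofs}. Appendix~\ref{app} proves the auxiliary lemmas.

\section{Optimality condition and curvature}\label{sec:curv}

Every maximizer $\hG$ is supported in the convex hull of the data \cite{SGS}. Write $u=u_{\hG}$ and $g=\log u$. The first-order (KKT) condition \cite{Lin} is
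\begin{equation}\label{eq:kkt}
\sum_i\frac{u_\theta}u\le n\quad\text{for all }\theta\in\R^d,\qquad\text{with equality on }\supp\hG .
\end{equation}
Consider the maximized log-likelihood ratio as a function of $X=(X_1,\dots,X_n)\in\R^{nd}$:
\[
\Lambda(X)=\max_{G\in\cP(\R^d)}\sum_i\log u_G .
\]
Each $\log r_G$ is convex, so $\Lambda(X)+\gamma^2|X|^2/2$ is convex. By Alexandrov's theorem, $\Lambda$ has a second-order expansion almost everywhere, with Hessian $\nabla^2\Lambda$. Its distributional Hessian is $\nabla^2\Lambda\,dX$ plus a positive semidefinite singular measure \cite[Chapter~6]{EG}. Define
\[
V=\operatorname{span}\{u_\theta/u:\theta\in\supp\hG\},\qquad\langle f,f'\rangle_n=\sum_iff',\qquad\Gamma f=(\nabla f(X_i))_{i\le n}\in\R^{nd}.
\]
Derivatives of $g$ and of $f\in V$ are always taken with $\hG$ held fixed.

\begin{lemma}\label{lem:curv}
For almost every $X$, the NPMLE is unique, $\dim V=\hk\le n$, and $\langle\cdot,\cdot\rangle_n$ is an inner product on $V$. Moreover,
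\begin{equation}\label{eq:curv}
\nabla\Lambda=(\nabla g(X_i))_{i\le n},\qquad\nabla^2\Lambda\succeq\diag(\nabla^2g(X_i))_{i\le n}+\Gamma\Gamma^* .
\end{equation}
\end{lemma}

\begin{proof}
Fix a point $X$ with a second-order expansion and any maximizer $\hG$. For a bounded measurable $b$, let $f=u_{b\hG}/u$. By \eqref{eq:kkt}, $\sum_if=n\int b\,d\hG$. Use the normalization of $(1+tb)\hG$ as a competitor, together with $\log(1+s)\le s$. For $x\in\R^{nd}$ and small $|t|$ this gives
\[
\Lambda(X+tx)\ge\sum_{i=1}^n\big[g(X_i+tx_i)+\log(1+tf(X_i+tx_i))-tf(X_i)\big],
\]
with equality at $t=0$. Comparing expansions identifies $\nabla\Lambda$ and shows
\begin{equation}\label{eq:second}
x^\top\nabla^2\Lambda\,x\ge\sum_{i=1}^n\big[x_i^\top\nabla^2g(X_i)x_i+2x_i\cdot\nabla f(X_i)-f(X_i)^2\big].
\end{equation}

Suppose that $r_{b\hG}$ vanishes at every $X_i$. Rescaling $b$ in \eqref{eq:second} shows that its gradient vanishes there too. Since $\partial_lr_{b\hG}=r_{\theta_lb\hG}$, induction shows that all derivatives vanish at $X_1$. Hence the entire function $r_{b\hG}$ is zero, and $b=0$ holds $\hG$-almost everywhere.

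Thus $b\mapsto(f(X_i))_i$ is injective on $L_\infty(\hG)$, which proves the claims about $\hk$ and $V$. Two maximizers have the same fitted values by strict concavity, so injectivity for their average gives uniqueness. Maximizing \eqref{eq:second} over $f\in V$ gives \eqref{eq:curv}.
\end{proof}

Let $\Phi=(f_1,\dots,f_{\hk})$ be an orthonormal basis of $V$. The \emph{leverage} $|\Phi(X_i)|^2$ is a diagonal entry of an orthogonal projection of rank $\hk$, so
\begin{equation}\label{eq:lev}
\hk=\sum_i|\Phi|^2,\qquad|\Phi(X_i)|\le1 .
\end{equation}
For a smooth weight $a$, put $\cL_af=\dv(ap_\star\nabla f)/p_\star=a\Delta f+\big(a(m_\star-x)+\nabla a\big)\cdot\nabla f$.

\begin{lemma}\label{lem:stein}
Let $a\ge0$ be smooth and bounded, with bounded gradient. Let $U$ be a smooth compactly supported vector field, and $\phi=-\dv(p_\star U)/p_\star$. Let $0<t\le\gamma^{-2}$. Then
\begin{gather}
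\E\sum_ia|\nabla\Phi|^2\le-\E\sum_i\cL_ag,\label{eq:steinA}\\
\E\Big|\sum_i(U\cdot\nabla)\Phi\Big|^2\le\E\Big[\Big(\sum_i\phi\Big)\Big(\sum_iU\cdot\nabla g\Big)\Big]-\E\sum_i(U\cdot\nabla)^2g,\label{eq:steinB}\\
\E\Big[\det(I+t\nabla^2\Lambda)\prod_{i=1}^n\frac{p_\star(X_i+t\nabla g(X_i))}{p_\star(X_i)}\Big]\le1.\label{eq:area}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathbf p=p_\star^{\otimes n}$, and let $A(X)\succeq0$ be a bounded matrix field with bounded derivative. Integrate by parts and drop the singular part of the Hessian to get
\[
\E\tr(A\nabla^2\Lambda)\le-\int\nabla\Lambda\cdot\dv(A\mathbf p).
\]
There is no boundary term because $\nabla\Lambda$ grows at most linearly. Now insert \eqref{eq:curv}. The choice $A=\diag(a(X_i)I_d)$ gives \eqref{eq:steinA}, and $A=xx^\top$ with $x_i=U(X_i)$ gives \eqref{eq:steinB}.

A convex function $f$ satisfies $\int\mathbf p(\nabla f)\det\nabla^2f\le\int\mathbf p$; see \cite[Section~4]{McC}. Taking $f=|X|^2/2+t\Lambda$ gives \eqref{eq:area}.
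\end{proof}

\subsection{Heuristics from the Gaussian limit}

The following picture is not used in the proofs. Locally, $\sqrt n(u-1)$ resembles the projection of white noise in $L_2(p_\star)$ onto a convex set. The weights of the atoms span a flat face of that set. Stein's identity then bounds $\E\hk$ by the expected inner product of the noise with its projection.

The function $u_\theta\sqrt{p_\star}$ is a bump of unit width near $2\theta$. The scores at a lattice of points $\theta\in B_{cR}$ are therefore nearly independent, and a constant fraction of them are positive and call for an atom. This explains the term $R^d$. The picture fails for larger $\theta$, because the bump then lies at or beyond the edge of the sample.

\section{Proof outline}\label{sec:outline}

Fix a small constant $\beta=\beta(d,\gamma)>0$, and set
\[
\delta=\beta^3,\qquad\eps=\beta^7,\qquad\text{so that}\qquad\eps\ll\delta^2\ll\delta\ll\beta^2\ll\beta .
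\]
In an exponent such as $n^{O(\eps)}$, the implied constant does not depend on $\beta$. Multiplicative constants and the threshold for $n$ may depend on $\beta$. Fix a smooth $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$, and let $\chi_t(x)=\chi(x/(tR))$.

Split $\hG=G^{\rm in}+G^{\rm out}$ into its restrictions to $B_{\eps R}$ and to the complement. Then
\begin{equation}\label{eq:decomp}
u=1+h+v,\qquad h=u_{G^{\rm in}}-1,\qquad v=u_{G^{\rm out}}\ge0 .
\end{equation}
The term $h$ is uniformly small on the range of the data. The term $v$ can be large, but it is positive. The proof has four parts.
\begin{enumerate}
\item[(i)] \emph{Geometry (Section~\ref{sec:cone}).} At an $s$-atomic measure, the unit directions toward all mixtures on $B_R$ lie in one ellipsoid of trace $O(s+R^d)$.
\item[(ii)] \emph{Estimation error (Section~\ref{sec:error}).} Positivity gives $\sum_i(v\wedge1)^2=O(R^d)$, and (i) gives $n\|h\|^2=O(D_n)$, both in expectation. These bounds control the right sides in Lemma~\ref{lem:stein}.
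\item[(iii)] \emph{Upper bound (Section~\ref{sec:upper}).} The space $r_{\hG}V$ is spanned by exponentials, so translations act on $V$. By \eqref{eq:area} they cannot grow quickly, which makes all of $V$ smooth where the data are dense. Translating a region in the tail to the center contracts values by a power of $n$. By \eqref{eq:steinA}, the reverse translation can undo this in only $O(R^d)$ directions. Hence the tail has total leverage $O(R^d)$. In the center, moving the data along a vector field imitates reweighting, and \eqref{eq:steinB} gives total leverage $O(D_n)$.
\item[(iv)] \emph{Lower bound (Section~\ref{sec:lower}).} Applying (i) at $G^{\rm in}$ turns a sparse fit into an approximation that would beat the definition of $A_n$. Separately, \eqref{eq:kkt} on a lattice forces $\Omega(R^d)$ atoms.
\end{enumerate}

\section{Discussion}\label{sec:disc}

\paragraph{The price of not knowing the support.}
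Theorem~\ref{thm:main} identifies this price as an additive term, of the order of the volume covered by the sample. Once $A_n\ge(\log n)^{d/2}$, the NPMLE selects the oracle model size up to a constant factor. At a finite mixture, $\hk$ diverges and so does not estimate the true number of components.

\paragraph{Further questions.}
\begin{itemize}
\item The estimator is unconstrained, but our proof needs the true prior to be bounded. We conjecture that \eqref{eq:main} holds for all priors, with $(\log n)^{d/2}$ replaced by $\int\min(1,np_\star)$ and $K$ replaced by $\R^d$ in \eqref{eq:D}. A related local question is raised in \cite{HMQ}.
\item We do not prove that $\hk$ concentrates, or that $\hk/(\log n)^{d/2}$ converges at a finite mixture. Our constants are not explicit, so Corollary~\ref{cor:ball} would need calibration before use.
\end{itemize}

\section{The cone of mixtures at a finite mixture}\label{sec:cone}

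\begin{proposition}\label{prop:cone}
Let $G_0$ be a finite measure with at most $s$ atoms. There is a Hilbert--Schmidt operator $S$ from a separable Hilbert space into $L_2(p_\star)$ such that
\[
\|S\|_\HS^2\le C(s+R^d),
\]
and such that for every finite positive measure $G$ on $B_R$, the function $u_G-u_{G_0}$ is the image under $S$ of a vector of norm at most $\|u_G-u_{G_0}\|$.
\end{proposition}

We represent mixtures by positive semidefinite tensors, so that $G_0$ has rank at most $s$. We then use the block decomposition familiar from low-rank matrix recovery \cite{CRPW}. Lemma~\ref{lem:repro} treats the remaining block without a logarithmic loss.

\subsection{Lifting to tensors}

Let $\lambda(y)=r_\star(2y)^{-1/2}$ and $\cH=L_2(\lambda\,dy)$. The function $\log\lambda$ is $\gamma$-Lipschitz and has bounded Hessian. Let $e_\theta(y)=e^{-|y-\theta|^2/2}$, and define $\cI:L_2(p_\star)\to\cH\otimes\cH$ by
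\[
(\cI f)(y,y')=e^{-(|y|^2+|y'|^2)/2}(r_\star f)(y+y'),\qquad\text{so that}\qquad\cI u_\theta=e^{|\theta|^2/2}e_\theta\otimes e_\theta .
\]
Put $x=y+y'$. Then $|y|^2+|y'|^2=(|x|^2+|y-y'|^2)/2$. Since $\log r_\star$ is convex and $\gamma$-Lipschitz,
\[
e^{-\gamma|y-y'|}\le r_\star(x)\lambda(y)\lambda(y')\le1 .
\]
Integrating over $y-y'$ shows that $\cI^*\cI$ is multiplication by a function with values in $[c,C]$.

Fix $f\in\cH$. After identifying $\cH$ and $L_2(p_\star)$ with $L_2(\R^d)$ by multiplying by $\sqrt\lambda$ and $\sqrt{p_\star}$, the map $f'\mapsto\cI^*(f\otimes f')$ has a kernel in $(x,y')$ bounded by
\[
Ce^{-|y-y'|^2/4}|f(y)|\sqrt{\lambda(y)},\qquad y=x-y'.
\]
Its Hilbert--Schmidt norm is thus at most $C\|f\|_\cH$. Summing over a basis and using symmetry, every operator $T$ on $\cH$ satisfies
\begin{equation}\label{eq:hs}
\|\cI^*(T\otimes I)\|_\HS=\|\cI^*(I\otimes T)\|_\HS\le C\|T\|_\HS .
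\end{equation}

\subsection{A reproducing formula}

Let $\Pi$ be the orthogonal projection of $\cH$ onto $\operatorname{span}\{e_\theta:\theta\in\supp G_0\}$. Put $\Pi^\perp=I-\Pi$ and $e_\theta^\perp=\Pi^\perp e_\theta$.

\begin{lemma}\label{lem:repro}
There are functions $b_\zeta\ge0$ and operators $T_\zeta$ on $\cH$, indexed by a measure space, such that for all $\theta\in B_R$,
\[
e_\theta^\perp=\int b_\zeta(\theta)T_\zeta e_\theta^\perp\,d\zeta,\qquad\int b_\zeta(\theta)^2d\zeta\le C,\qquad\int\|T_\zeta\|_\HS^2\,d\zeta\le C(s+R^d).
\]
\end{lemma}

\begin{proof}
\emph{A differential equation.} Let $\mathsf a_l=\partial_l+y_l$. Since $\mathsf a_le_\theta=\theta_le_\theta$, this operator preserves the range of $\Pi$. Hence $(\mathsf a_l-\theta_l)e_\theta^\perp=-(\mathsf a_l-\theta_l)\Pi e_\theta$ lies in that range, and
\begin{equation}\label{eq:leak}
(\mathsf a_l-\theta_l)e_\theta^\perp=\mathsf L_le_\theta^\perp,\qquad\mathsf L_l:=(\Pi^\perp\mathsf a_l^*\Pi)^* .
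\end{equation}
Here $\mathsf a_l^*=-\partial_l+y_l-\partial_l\log\lambda$. The commutator $[\mathsf a_l,\mathsf a_l^*]=2-\partial_l^2\log\lambda$ is bounded, and $\|\Pi\mathsf a_l^*\Pi\|_\HS=\|\mathsf a_l\Pi\|_\HS$ by invariance. Therefore
\begin{equation}\label{eq:leakHS}
\|\mathsf L_l\|_\HS^2=\|\mathsf a_l^*\Pi\|_\HS^2-\|\mathsf a_l\Pi\|_\HS^2=\tr\big(\Pi[\mathsf a_l,\mathsf a_l^*]\Pi\big)\le Cs .
\end{equation}

\emph{Solving it.} Let $f$ be a finite linear combination of the functions $e_{\theta'}$, and let $Z\sim N(0,I/2)$. Following the Maurey--Pisier rotation argument \cite{Pis}, integrate the derivative of
\[
t\mapsto\E\,(f/e_\theta)\big(\theta+(y-\theta)\cos t+Z\sin t\big)
\]
over $[0,\pi/2]$. Use $\nabla(f/e_\theta)=(\mathsf a-\theta)f/e_\theta$, and take the argument $y'$ as the variable of integration. The result is
\begin{align}
f(y)={}&\pi^{-d/2}\int e^{-|y-y'|^2/4-|y+y'-2\theta|^2/4}f(y')\,dy'\notag\\
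&+\int_0^{\pi/2}\!\!\int\frac{e^{-(|A|^2+|B|^2)/4}}{2\pi^{d/2}\sin^dt}\,(A+B)\cdot\big((\mathsf a-\theta)f\big)(y')\,dy'\,dt,\label{eq:rot}
\end{align}
where $\tau=\tan(t/2)\le\sin t$, $A=(y-y')/\tau$ and $B=\tau(y+y'-2\theta)$. We apply this to $f=e_\theta^\perp$ and substitute \eqref{eq:leak}.

\emph{Separating $\theta$.} We use the identity
\[
e^{-|p-q|^2/4}=\pi^{-d/2}\int e^{-|p-z|^2/2}e^{-|z-q|^2/2}dz
\]
and its gradient in $p$, with $p=\tau(y+y')$ and $q=2\tau\theta$. The second term of \eqref{eq:rot} becomes $\iint b_{t,z}(\theta)\sum_lW_{t,z,l}\mathsf L_le_\theta^\perp\,dz\,dt$. Here $b_{t,z}(\theta)=e^{-|z-2\tau\theta|^2/2}$, and $W_{t,z,l}$ has a kernel that does not depend on $\theta$ and is bounded by
\[
C\tau^{-d}e^{-|y-y'|^2/(8\tau^2)}e^{-|\tau(y+y')-z|^2/4}.
\]
By Cauchy--Schwarz,
\[
|W_{t,z,l}f(y)|^2\le C\int\tau^{-d}e^{-|y-y'|^2/(8\tau^2)}e^{-|\tau(y+y')-z|^2/2}f(y')^2dy'.
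\]
Integrate in $z$, and then against $\lambda(y)dy$, using $\lambda(y)\le e^{\gamma|y-y'|}\lambda(y')$. This gives $\int\|W_{t,z,l}f\|_\cH^2dz\le C\|f\|_\cH^2$. By \eqref{eq:leakHS}, the operators $T_{t,z}=\sum_lW_{t,z,l}\mathsf L_l$ satisfy $\iint\|T_{t,z}\|_\HS^2\,dz\,dt\le Cs$. Also $\iint b_{t,z}(\theta)^2dz\,dt\le C$.

The first term of \eqref{eq:rot} equals $\int b_z(\theta)T_zf\,dz$, where
\[
b_z(\theta)=e^{-|z-2\theta|^2/2+(|z|-2R)_+},\qquad T_z(y,y')=\pi^{-d}e^{-(|z|-2R)_+}e^{-|y-y'|^2/4-|y+y'-z|^2/2}.
\]
For $\theta\in B_R$ we have $(|z|-2R)_+\le|z-2\theta|$, so $\int b_z(\theta)^2dz\le C$. Finally $\|T_z\|_\HS\le Ce^{-(|z|-2R)_+}$, so $\int\|T_z\|_\HS^2dz\le CR^d$. The union of the two families proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}

Let $Y=\cI(u_G-u_{G_0})$ and $d\widetilde G=e^{|\theta|^2/2}dG$. Then
\[
Y=(\Pi\otimes I)Y+(I\otimes\Pi)(\Pi^\perp\otimes I)Y+\varrho,\qquad\varrho=(\Pi^\perp\otimes\Pi^\perp)Y=\int e_\theta^\perp\otimes e_\theta^\perp\,d\widetilde G .
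\]
By Lemma~\ref{lem:repro}, $\varrho=\int(T_\zeta\otimes I)\varrho_\zeta\,d\zeta$, where $\varrho_\zeta=\int b_\zeta(\theta)\,e_\theta^\perp\otimes e_\theta^\perp\,d\widetilde G$. Because $G$ is positive, the tensor norms satisfy
\[
\int\|\varrho_\zeta\|^2d\zeta=\iint\langle e_\theta^\perp,e_{\theta'}^\perp\rangle^2\Big(\int b_\zeta(\theta)b_\zeta(\theta')d\zeta\Big)d\widetilde G(\theta)d\widetilde G(\theta')\le C\|\varrho\|^2\le C\|Y\|^2 .
\]
Thus $u_G-u_{G_0}$ is the image of a vector of norm at most $C\|u_G-u_{G_0}\|$ under the map
\[
\big(Y_1,Y_2,(Y_\zeta)\big)\mapsto(\cI^*\cI)^{-1}\cI^*\Big[(\Pi\otimes I)Y_1+(I\otimes\Pi)Y_2+\int(T_\zeta\otimes I)Y_\zeta\,d\zeta\Big].
\]
This map does not depend on $G$. By \eqref{eq:hs}, its squared Hilbert--Schmidt norm is at most $C(s+R^d)$. A constant multiple of it is the required $S$.\qed

\section{Bounds for the density estimation error}\label{sec:error}

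Let $\psi(t)=t^2/(1+t)$ for $t\ge0$. This function is convex, superadditive and $1$-Lipschitz. It satisfies
\begin{equation}\label{eq:psi}
(t\wedge1)^2\le2\psi(t),\qquad\psi(t)/4\le(\sqrt{1+t}-1)^2\le\psi(t).
\end{equation}

\begin{proposition}\label{prop:error}
There is an event $\cE$ with $\Prob(\cE^c)\le n^{-20}$ for which the following hold.
\begin{enumerate}
\item[(a)] $\E\big[\one_\cE\big(\sum_i(v\wedge1)^2+n\E_\star\psi(v)\big)\big]\le CR^d$.
\item[(b)] $\E[\one_\cE\,n\|h\|^2]\le CD_n$ and $n\,\E H^2(p_{\hG},p_\star)\le CD_n$.
\item[(c)] $\E\big|\sum_i\cL_{1-\chi_\delta}\,g\big|\le CR^{d+2}$. Moreover, with probability $1-O(n^{-20})$,
\begin{equation}\label{eq:crude}
\Big|\sum_i\cL_1g\Big|+\sum_i\big(|\nabla g|^2+|\nabla^2g|^2\big)\le n^{O(\eps)}.
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Localization}

A smooth $f$ supported in $B_{8R}$ can be written as $f(x)=\int\partial_1\cdots\partial_df(y)\one\{y\le x\}dy$, with the coordinatewise order. Hence for a deterministic $|\omega|\le1$, and simultaneously for all such $f$,
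\begin{equation}\label{eq:kh}
|\Gn(\omega f)|\le Y_\omega\|f\|_{C^d},\qquad Y_\omega:=\int_{B_{8R}}\big|\Gn(\omega\one\{y\le\cdot\})\big|\,dy .
\end{equation}
We have $\E Y_\omega\le CR^d\|\omega\|$. By the Hoeffding and Jensen inequalities, $Y_\omega/R^d$ is $C$-subgaussian.

For priors on $K$, \cite[Theorem~2.1]{SG} gives $\Prob\big(nH^2(p_{\hG},p_\star)>Ct^2R^{2d+2}\big)\le2n^{-t^2}$ for $t\ge1$. Therefore the event
\[
\cE=\Big\{\max_i|X_i|\le7R,\quad nH^2(p_{\hG},p_\star)\le CR^{2d+2},\quad Y_1\le CR^{d+1}\Big\}
\]
has probability at least $1-n^{-20}$. On it, $\supp\hG\subset B_{7R}$.

We always have $\hk\le n$ and $|\nabla g|^2+|\nabla^2g|\le C(1+\max_i|X_i|^2)$. By Cauchy--Schwarz, an event of probability $O(n^{-20})$ thus contributes $o(1)$ to $\E\hk$, and to the right sides of \eqref{eq:steinA} and \eqref{eq:steinB} in each application below. We discard such events without further comment.

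\begin{lemma}\label{lem:local}
Let $G\in\cP(B_{7R})$ satisfy $nH^2(p_G,p_\star)\le CR^{2d+2}$, and let $\rho=\sqrt{2\lceil L_n\rceil}=o(R)$. Then $G(B_\rho^c)\le n^{-1/2+o(1)}$, and for $|\alpha|\le d+2$ and all $x$,
\[
\big|\partial^\alpha(u_{G|B_\rho}-1)(x)\big|\le n^{-1/2+o(1)}e^{C\rho|x|}.
\]
\end{lemma}

The proof is in Appendix~\ref{app}. Apply the lemma to $\hG$. The atoms outside $B_\rho$ contribute positively to $u$, and $r_\star u_\theta\le\min(e^{|\theta||x|},e^{|x|^2/2})$. Hence on $\cE$, for $|\alpha|\le d+2$,
\begin{equation}\label{eq:h}
|\partial^\alpha h(x)|\le n^{-1/2+o(1)}e^{2\eps R|x|}\quad\text{on }\R^d,\qquad|\partial^\alpha h|\le\bar h:=n^{-1/2+17\eps}\quad\text{on }B_{8R}.
\end{equation}
Also, on $B_{8R}$ and with some $\eta=n^{-1/2+o(1)}$,
\begin{gather}
u\ge(1-\eta)(1+v),\qquad|\partial^\alpha v|\le CR^{|\alpha|}v,\label{eq:v}\\
|\nabla g|\le C\big(\bar h+R(v\wedge1)\big),\qquad|\nabla^2g|\le C\big(\bar h+R^2(v\wedge1)\big).\label{eq:g}
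\end{gather}
Finally, for $\delta\le t\le1/2$,
\begin{equation}\label{eq:center}
|\partial^\alpha(u-1)|+|\partial^\alpha g|\le n^{-1/2+t^2}\quad\text{on }B_{tR}.
\end{equation}

\subsection{The outer atoms}

We truncate the sample space to a convex set that misses few observations. Let $\Psi(x)=|x|^2/2-\E\log r_\star(x+2\gamma Z)$, with $Z$ standard normal. Since $\log r_\star$ is convex and $\gamma$-Lipschitz,
\[
\tfrac12I\preceq\nabla^2\Psi\preceq I,\qquad|\nabla\Psi(x)-x|\le\gamma,\qquad p_\star\asymp e^{-\Psi}.
\]
Define
\[
\Omega=\{ne^{-\Psi}\ge R^{3/2}\},\qquad\Omega'=\{ne^{-\Psi}\ge2R^{3/2}\},\qquad N=\#\{i:X_i\notin\Omega'\}.
\]
Both boundaries lie at $|x|=\sqrt2R+O(1)$, and beyond them $\Psi$ grows radially at rate at least $R$. Polar coordinates give $\E N\le CR^{3/2}R^{d-2}\le CR^d$.

Let $\tu_\theta=u_\theta\one_\Omega/\|u_\theta\one_\Omega\|$, and let $x_\theta$ be the mode of the density $\tu_\theta^2p_\star$. The next lemma is also proved in Appendix~\ref{app}.

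\begin{lemma}\label{lem:bumps}
For $\eps R/2\le|\theta|\le8R$, every $p\ge1$ and every multi-index $\alpha$:
\begin{enumerate}
\item[(a)] $\E_\star[|x-x_\theta|^p\tu_\theta^2]\le C_p$ and $|\partial_\theta^\alpha\tu_\theta(x)|\le C_\alpha(1+|x-x_\theta|)^{|\alpha|}\tu_\theta(x)$.
\item[(b)] $\sup_x\tu_\theta(x)\le C\sqrt n\,R^{-1/4}$.
\item[(c)] If $t\in\{\eps,\delta\}$ and $|\theta|\ge tR$, then $\|\tu_\theta\one_{B_{tR}}\|+\E_\star\tu_\theta\le n^{-t^2/5}$.
\end{enumerate}
\end{lemma}

Cover the shell $B_{7R}\setminus B_{\eps R}$ by $O(R^d)$ disjoint cubes $Q$ of small constant side. By (a), $\theta\mapsto\tu_\theta$ is Lipschitz in $L_2(p_\star)$. We choose the side so that $\E_\star\tu_\theta\tu_{\theta'}\ge1/2$ within each cube. For a finite positive measure $G$ on the shell, put
\[
\mu_Q(G)=\sqrt n\int_Q\|u_\theta\one_\Omega\|\,dG(\theta),\qquad J(G)=n\E_\star\psi(u_G\one_\Omega).
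\]
The function $u_{G|Q}\one_\Omega$ has squared norm at least $\mu_Q^2/(2n)$. By (b), it is at most $CR^{-1/4}\mu_Q$ everywhere. Superadditivity of $\psi$ gives
\begin{equation}\label{eq:J}
J(G)\ge c\sum_Q\frac{\mu_Q(G)^2}{1+R^{-1/4}\mu_Q(G)}.
\end{equation}
When the argument is omitted, $\mu_Q$ and $J$ refer to $G^{\rm out}$.

Let $\mathcal G$ be the class of measures on the shell with $\max_Q\mu_Q(G)\le R^{2d+3}$. We claim that $G^{\rm out}\in\mathcal G$ on $\cE$. By \eqref{eq:psi} and \eqref{eq:v}, $\psi(v)\le C(\sqrt u-1)^2+C\eta^2$ on $\Omega$. So
\[
n\E_\star[\psi(v)\one_{\Omega\setminus B_{\eps R}}]\le CR^{2d+2}+n^{-\eps^2/2+o(1)}.
\]
By Lemma~\ref{lem:bumps}(c), the lower bound \eqref{eq:J} remains valid when $B_{\eps R}$ is removed from the integral. This proves the claim.

Call nonnegative random variables $(\xi_Q)$ \emph{admissible} if $\max_Q\E\xi_Q^p\le C_p$ for every $p$. For such a family and any constant $\kappa>0$,
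\begin{equation}\label{eq:offset}
\E\sup_{G\in\mathcal G}\Big\{\sum_Q\xi_Q\mu_Q(G)-\kappa J(G)\Big\}\le C_\kappa R^d .
\end{equation}
Indeed, use \eqref{eq:J} and separate the cases $\mu_Q\le R^{1/4}$ and $\mu_Q>R^{1/4}$. Each cube contributes at most $C_\kappa\xi_Q^2+R^{2d+3}\xi_Q\one\{\xi_Q>c\kappa R^{1/4}\}$, which has bounded mean.

For a deterministic $|\omega|\le1$, the family
\begin{equation}\label{eq:xi}
\xi_Q(\omega)=\sup_{\theta\in Q}|\Gn(\omega\tu_\theta)|
\end{equation}
is admissible. To see this, bound the supremum by $C\sum_{|\alpha|\le d}\int_Q|\Gn(\omega\partial_\theta^\alpha\tu_\theta)|d\theta$. Then apply Rosenthal's inequality,
\[
\E|\Gn f|^p\le C_p\big(\|f\|^p+n^{1-p/2}\E_\star|f|^p\big),\qquad p\ge2,
\]
together with Lemma~\ref{lem:bumps}(a),(b). The same proof applies to the Rademacher process $n^{-1/2}\sum_i\epsilon_i\tu_\theta(X_i)$.

\begin{proof}[Proof of Proposition~\ref{prop:error}(a)]
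Integrating \eqref{eq:kkt} against $G^{\rm out}$ gives $n\E_\star v=\sum_iv/u$. By \eqref{eq:v},
\[
(1-\eta)n\E_\star v\le\sum_i\frac v{1+v}\le N+\sum_i\one_\Omega\big(v-\psi(v)\big).
\]
Lemma~\ref{lem:bumps}(c) gives $\eta n\E_\star(v\one_\Omega)\le\sum_Q\mu_Q$. Rearranging, on $\cE$,
\begin{equation}\label{eq:basic}
\sum_i\psi(v\one_\Omega)+\frac n2\E_\star(v\one_{\Omega^c})\le N+\sum_Q(\xi_Q(1)+1)\mu_Q .
\end{equation}

Next we compare the first sum with $J$. The contraction principle allows one to remove a $1$-Lipschitz function inside a Rademacher sum, also when a deterministic offset appears in the supremum \cite[Lemma~5]{MZ}. Symmetrization, contraction and \eqref{eq:offset} therefore give
\[
\E\sup_{\mathcal G}\Big\{\tfrac12J(G)-\sum_i\psi(u_G\one_\Omega)\Big\}\le\E\sup_{\mathcal G}\Big\{2\sum_{i=1}^n\epsilon_i(u_G\one_\Omega)(X_i)-\tfrac12J(G)\Big\}\le CR^d .
\]
All these suprema are nonnegative because $0\in\mathcal G$. Combine this bound with \eqref{eq:basic} and with \eqref{eq:offset} for $\kappa=1/4$. This gives the first inequality below, and \eqref{eq:offset} then gives the second for every admissible family:
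\begin{equation}\label{eq:Jbound}
\E[\one_\cE J]\le CR^d,\qquad\E\Big[\one_\cE\sum_Q\xi_Q\mu_Q\Big]\le CR^d .
\end{equation}
Part (a) now follows from \eqref{eq:basic}, because $\sum_i(v\wedge1)^2\le N+2\sum_i\psi(v\one_\Omega)$ and $n\E_\star\psi(v)\le J+n\E_\star(v\one_{\Omega^c})$.
\end{proof}

\subsection{The inner atoms}

\begin{proof}[Proof of Proposition~\ref{prop:error}(b)]
Integrate \eqref{eq:kkt} against $G^{\rm in}$ and against $G_\star$, and subtract. This gives $\sum_ih/u\ge n\E_\star h$, that is,
\[
\sum_i\frac{h(u-1)}u\le\sqrt n\,\Gn h .
\]
We have $(u-1)/u-h=(v(1-h)-h^2)/u$. So on $\cE$, each summand is at least $h^2/2-C(v\wedge1)^2$. Apply \eqref{eq:kh} to $h^2$ times a cutoff equal to one on $B_{7R}$. By \eqref{eq:h} the remaining tail is negligible, and $\sum_ih^2=n\|h\|^2+o(1)$. Hence
\begin{equation}\label{eq:hbasic}
n\|h\|^2\le2\sqrt n\,\Gn h+C\sum_i(v\wedge1)^2+1 .
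\end{equation}

Let $G_0\in\cP_{A_n}(K)$ attain \eqref{eq:D}, and put $h_0=u_{G_0}-1$. Lemma~\ref{lem:approx} gives $A_n\le CL_n^d$, so Lemma~\ref{lem:local} applies to $G_0$. It shows that $|h_0|\le1$ on $B_{7R}$, with a negligible tail outside. Thus
\[
n\|h_0\|^2\le6nH^2(p_{G_0},p_\star)+1\le7A_n .
\]

Take $S$ from Proposition~\ref{prop:cone} for $G_0$, and let $(x_l)$ be an orthonormal basis of its domain. Let $\cT$ be either the identity or a deterministic integral operator on $L_2(p_\star)$ with bounded continuous kernel and norm at most $4$. The variable $Z^2=\sum_l(\Gn\cT Sx_l)^2$ has mean at most $CD_n$. For each fixed $G$ on $B_R$, almost surely,
\[
|\Gn\cT(u_G-u_{G_0})|\le Z\|u_G-u_{G_0}\|.
\]
Both sides are weakly continuous in $G$. By separability, the inequality holds almost surely for all $G$ at once. Taking $G=G^{\rm in}$,
\begin{equation}\label{eq:hlin}
|\Gn\cT h|\le Z(\|h\|+\|h_0\|)+|\Gn\cT h_0| .
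\end{equation}
Insert the case $\cT=I$ into \eqref{eq:hbasic}, use $2\sqrt nZ\|h\|\le n\|h\|^2/2+2Z^2$, and apply part (a). This gives $\E[\one_\cE n\|h\|^2]\le CD_n$.

Finally, $|\sqrt u-\sqrt{1+v}|\le|h|$. By \eqref{eq:psi}, $H^2(p_{\hG},p_\star)\le2\|h\|^2+2\E_\star\psi(v)$, which gives the Hellinger bound.
\end{proof}

Returning to \eqref{eq:hlin}, Cauchy--Schwarz shows that every $\cT$ as above satisfies
\begin{equation}\label{eq:Th}
\E\big[\one_\cE\sqrt n\,|\Gn\cT h|\big]\le CD_n .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:error}(c)}

Let $a\in\{1,1-\chi_\delta\}$ and $\omega=\one_{\supp a}$. Let $w$ be $a$ times a smooth function of $\Psi$ that equals one on $\Omega'$ and vanishes outside $\Omega$. We can arrange $|\partial^\alpha w|\le C_\alpha R^{|\alpha|}$.

On $\cE$, \eqref{eq:g} shows that replacing $\cL_ag$ by $\cL_wg$ changes the sum by at most $CR^2N$. Since $\cL_wg=\cL_wu/u-w|\nabla u|^2/u^2$, the bounds \eqref{eq:h} and \eqref{eq:v} give
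\[
|\cL_wg-\cL_wv-\cL_wh|\le CR^2\big(\psi(v\one_\Omega)+\bar h^2\omega\big).
\]
Both $\cL_wv$ and $\cL_wh$ have mean zero under $p_\star$. The function $\cL_wu_\theta/(R^2u_\theta)$ is a quadratic polynomial in $\theta/R$, whose coefficients are bounded deterministic functions of $x$ supported in $\Omega$. So \eqref{eq:xi} controls $\sum_i\cL_wv$, while \eqref{eq:kh} controls $\sum_i\cL_wh$. Together with \eqref{eq:basic}, we obtain for some admissible family
\begin{equation}\label{eq:gen}
\Big|\sum_i\cL_ag\Big|\le CR^2\Big(N+\sum_Q\xi_Q\mu_Q\Big)+n^{O(\eps)}\Big(Y_\omega+\frac1n\sum_i\omega\Big).
\end{equation}

For $a=1-\chi_\delta$ we have $\E_\star\omega\le n^{-\delta^2/3}$. Since $\eps\ll\delta^2$, the last term of \eqref{eq:gen} has mean $o(1)$. The first claim follows from \eqref{eq:Jbound}.

For $a=1$, use $\mu_Q\le R^{2d+3}$. Every $L_p$ norm of $N+R^{2d+3}\sum_Q\xi_Q$ is at most $C_pR^{3d+3}$. So this variable is at most $n^\eps$ with probability $1-O(n^{-20})$. Now \eqref{eq:crude} follows from \eqref{eq:gen}, \eqref{eq:g} and \eqref{eq:basic}.\qed

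\section{Upper bound for the total leverage}\label{sec:upper}

\begin{proposition}\label{prop:upper}
We have
\begin{equation}\label{eq:levbounds}
\E\sum_i\one_{B_{\beta R}^c}|\Phi|^2\le CR^d,\qquad\E\sum_i\chi_\beta|\Phi|^2\le CD_n .
\end{equation}
\end{proposition}

Write $r=r_{\hG}$ and $m=\nabla\log r=m_\star+\nabla g$. On $\cE$ we have $|m|\le7R$, because $m$ is a posterior mean. Let $M_l:V\to V$ multiply each basis function $u_\theta/u$ by $\theta_l$. The operators $M_1,\dots,M_d$ commute. For $f\in V$, the function $q=rf$ is a sum of exponentials, and
\begin{equation}\label{eq:M}
M_lf=\partial_lf+m_lf,\qquad q(x+y)=r(x)\,(e^{y\cdot M}f)(x)\quad(y\in\mathbb C^d).
\end{equation}
Norms and singular values of operators on $V$ refer to $\|f\|_n^2=\sum_if^2$.

\subsection{Polynomial approximation}

The atoms may be extremely close together, so a unit vector of $V$ may have huge coefficients. The next lemma shows that it is smooth nevertheless.

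\begin{lemma}\label{lem:smooth}
On an event $\cE'\subset\cE$ of probability $1-O(n^{-20})$, we have $\hk\le n^{O(\eps)}$, and
\begin{equation}\label{eq:eval}
|\partial^\alpha f|\le n^{-1/2+t^2}\|f\|_n\quad\text{on }B_{tR}
\end{equation}
for all $f\in V$, $|\alpha|\le d+1$ and $\delta\le t\le1/4$.
\end{lemma}

\begin{proof}
\emph{Singular values.} Apply Markov's inequality to \eqref{eq:area} with step size $R^{-3}$. With probability $1-n^{-20}$, the logarithm of the integrand is at most $20\log n$. On $\cE$, the matrices $I+R^{-3}\nabla^2g(X_i)$ lie between $I/2$ and $2I$. By \eqref{eq:curv} and $\nabla^2\log p_\star\succeq-I$, the logarithm is at least
\[
R^{-3}\sum_i\cL_1g-CR^{-6}\sum_i\big(|\nabla g|^2+|\nabla^2g|^2\big)+\sum_j\log\Big(1+\frac{\sigma_j(\Gamma)^2}{2R^3}\Big).
\]
By \eqref{eq:crude}, the last sum is at most a deterministic $\nu=n^{O(\eps)}$.

By \eqref{eq:M}, $\sigma_j(M_l)\le\sigma_j(\Gamma)+7R$. Split the singular value decomposition as $M_l=M'+M''$, where $M''$ keeps the singular values exceeding $R^2$. Then
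\[
\|M'\|\le R^2,\qquad\prod_j\big(1+\sigma_j(M'')/R^2\big)\le e^\nu .
\]

\emph{Growth of translations.} For complex $|z|>2R^2$, put $W(z)=M''(z-M')^{-1}$. Then $z-M_l=(I-W(z))(z-M')$, and $\prod_j(1+\sigma_j(W(z)))\le e^\nu$.

The function $\det(I-W(z))$ is holomorphic, bounded by $e^\nu$, and equal to one at infinity. It has no zeros, because the eigenvalues of $M_l$ are coordinates of atoms and lie in $[-7R,7R]$. Harnack's inequality for the nonnegative harmonic function $\nu-\log|\det(I-W)|$ gives $|\det(I-W)|\ge e^{-2\nu}$ on $|z|=4R^2$. On that circle,
\[
\|(I-W)^{-1}\|\le\frac{\prod_j(1+\sigma_j(W))}{|\det(I-W)|}\le e^{3\nu}.
\]
Cauchy's formula now yields $\|e^{yM_l}\|\le2e^{3\nu+4R^2|y|}$ for all $y\in\mathbb C$.

\emph{Approximation.} Let $\|f\|_n=1$ and $q=rf$. Use \eqref{eq:M} at $x=X_1$, where $r(X_1)\le n^{25}$. It gives $|q|\le\exp(n^{O(\eps)})$ on the polydisc of radius $R^2$. By Cauchy's estimates, the Taylor polynomial $q_\ell$ of a deterministic degree $\ell=n^{O(\eps)}$ satisfies
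\[
\|q-q_\ell\|_{C^{d+1}(B_{7R})}\le n^{-2}.
\]
Since $r\ge n^{-o(1)}$ on $B_{7R}$ and $\|f\|_n=1$, we have $q_\ell\ne0$. So the linear map $f\mapsto q_\ell$ is injective, and $\hk\le(\ell+1)^d$.

Consider a unit lattice cube meeting $B_{tR}$, and let $a$ be the maximum of $|q_\ell|$ on it. By Markov's inequality for polynomials, the derivatives of $q_\ell$ of order at most $d+1$ are bounded there by $n^{O(\eps)}a$. For the same reason, $|q_\ell|\ge a/2$ on some cell of a fixed grid of mesh $c\ell^{-2}$ in the cube.

By Chernoff's bound, with probability $1-O(n^{-20})$ every grid cell in $B_R$ holds at least half its expected number of observations. For our cell this is at least $n^{1-t^2/2-O(\eps)}$. By \eqref{eq:center}, the functions $r$ and $1/r$ and their derivatives are at most $n^{o(1)}$ on $B_{R/2}$. So $\|f\|_n=1$ forces $a\le n^{-1/2+t^2/4+O(\eps)}$, and \eqref{eq:eval} follows because $\eps\ll\delta^2$.
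\end{proof}

By Chernoff's bound, we may also require on $\cE'$ that at most $n^{1-\beta^2/3}$ observations lie outside $B_{\beta R}$. Combining \eqref{eq:eval} with \eqref{eq:kh}, on $\cE'$ we have, for $\|f\|_n=1$ and $\delta\le t\le\beta$,
\begin{equation}\label{eq:lln}
\Big|\sum_i\chi_tf^2-n\E_\star\chi_tf^2\Big|+\Big|\sum_i\chi_tf\nabla f-n\E_\star\chi_tf\nabla f\Big|\le n^{-1/3}.
\end{equation}

\subsection{Observations in the tail}

We prove the first bound in \eqref{eq:levbounds}. Work on $\cE'$. For a unit vector $e\in\R^d$ and $\|f\|_n=1$, \eqref{eq:M} gives
\[
\langle f,(e\cdot M)f\rangle_n=\sum_i\chi_\delta f\partial_ef+\sum_i(1-\chi_\delta)f\partial_ef+\sum_i(e\cdot m)f^2 .
\]
By \eqref{eq:lln} and integration by parts, the first sum is $-\frac n2\int f^2\partial_e(\chi_\delta p_\star)+o(1)$. Since $|\partial_e(\chi_\delta p_\star)|\le3\delta R\,\chi_{2\delta}\,p_\star$, a second use of \eqref{eq:lln} bounds it by $2\delta R$. This holds however rapidly $f$ oscillates.

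In the second sum, use $|f\partial_ef|\le\delta Rf^2+(\delta R)^{-1}|\nabla f|^2$. In the third, \eqref{eq:g} gives $|m|\le\delta R+CR(v\wedge1)^2$. Altogether, for all $f\in V$,
\begin{equation}\label{eq:sym}
\langle f,(e\cdot M)f\rangle_n\le4\delta R\|f\|_n^2+\Xi(f),\qquad\Xi(f)=C\sum_i\Big(\frac{1-\chi_\delta}R|\nabla f|^2+R(v\wedge1)^2f^2\Big).
\end{equation}
By \eqref{eq:lev}, \eqref{eq:steinA} and Proposition~\ref{prop:error}(a),(c), the nonnegative quadratic form $\Xi$ satisfies $\E[\one_{\cE'}\tr\Xi]\le CR^{d+1}$. So the integer $j=1+\lfloor\tr\Xi/(\delta R)\rfloor$ satisfies
\begin{equation}\label{eq:j}
\E[\one_{\cE'}\,j]\le CR^d .
\end{equation}
It suffices to bound the leverage of the tail by $Cj$, and we may assume $j\le\hk$.

Let $y\in B_{7R}$, and transport a $j$-dimensional parallelepiped in $V$ by $e^{ty\cdot M}$. The logarithmic derivative of its volume is the trace of $y\cdot M$ compressed to its current span. By \eqref{eq:sym}, this is at most $|y|(4\delta Rj+\tr\Xi)\le5\delta Rj|y|$. The largest volume ratio at $t=1$ is $\sigma_1\cdots\sigma_j\ge\sigma_j^j$. Hence
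\begin{equation}\label{eq:expand}
\sigma_j(e^{y\cdot M})\le e^{5\delta R|y|}\le n^{35\delta}.
\end{equation}

Let $I_y=\{i:|X_i|>\beta R,\ |X_i-y|\le\delta R\}$, and let $P_y:V\to\R^{I_y}$ be evaluation at these observations. For $i\in I_y$, \eqref{eq:M} and \eqref{eq:eval} give
\[
|(e^{-y\cdot M}f)(X_i)|=|f(X_i-y)|\,\frac{r(X_i-y)}{r(X_i)}\le n^{-1/2+\delta^2+o(1)}\|f\|_n .
\]
As $|I_y|\le n^{1-\beta^2/3}$, it follows that $\|P_ye^{-y\cdot M}\|\le n^{-\beta^2/6+\delta^2+o(1)}$. By \eqref{eq:expand} and $\delta\ll\beta^2$,
\[
\sigma_j(P_y)\le\|P_ye^{-y\cdot M}\|\,\sigma_j(e^{y\cdot M})\le n^{-\beta^2/7}.
\]
Since $\|P_y\|\le1$ and $\hk\le n^{O(\eps)}$,
\[
\sum_{i\in I_y}|\Phi(X_i)|^2=\|P_y\|_\HS^2\le j+\hk\,n^{-2\beta^2/7}\le j+1 .
\]
A constant number of balls of radius $\delta R$ cover $B_{7R}$. Summing over their centers and using \eqref{eq:j} completes the proof.\qed

\subsection{Observations in the center}

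We prove the second bound in \eqref{eq:levbounds}. Let $\varpi$ be the probability density proportional to $\chi_\beta p_\star$. Let $b$ be a fixed smooth even probability density, rescaled to have support in $B_{n^{-\beta}}$. For $z,z'\in B_{2\beta R}$, define a vector field that carries a bump from $z'$ to $z$:
\[
U(x)=\frac{z-z'}{p_\star(x)}\int_0^1b\big(x-z'-t(z-z')\big)dt,\qquad\phi=-\frac{\dv(p_\star U)}{p_\star}=\frac{b(\cdot-z)-b(\cdot-z')}{p_\star}.
\]
Both are supported in $B_{3\beta R}$ and have $C^{d+1}$ norm $n^{O(\beta)}$. For smooth $f$,
\begin{equation}\label{eq:flow}
\E_\star(U\cdot\nabla f)=\E_\star(\phi f)=(b*f)(z)-(b*f)(z').
\end{equation}
We divide \eqref{eq:steinB} by $n$ and average over independent $z,z'\sim\varpi$.

\emph{The left side.} The integrand is nonnegative, so we may restrict to $\cE'$. For $\|f\|_n=1$, the relations \eqref{eq:kh}, \eqref{eq:eval} and \eqref{eq:flow} give
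\[
\Big|n^{-1/2}\sum_iU\cdot\nabla f-\sqrt n\big(f(z)-f(z')\big)\Big|\le n^{-1/2+O(\beta)}+Cn^{-\beta+9\beta^2}\le n^{-\beta/2}.
\]
Sum the squares over the coordinates of $\Phi$, using $(a+a')^2\ge a^2/2-a'^2$ and $\hk n^{-\beta}\le1$. The averaged integrand is then at least
\[
n\int|\Phi|^2\varpi-n\Big|\int\Phi\,\varpi\Big|^2-1 .
\]
By \eqref{eq:lln}, every unit $f\in V$ satisfies $\sum_i\chi_\beta f^2-n^{-1/3}\le n\int f^2\varpi\le2$. In particular,
\[
n\Big|\int\Phi\,\varpi\Big|^2=\sup_{\|f\|_n=1}n\Big(\int f\varpi\Big)^2\le2 .
\]
So the averaged integrand is at least $\sum_i\chi_\beta|\Phi|^2-4$.

\emph{The right side.} On $\cE$, \eqref{eq:center} shows that $\frac1n\sum_i(U\cdot\nabla)^2g=o(1)$. Together with \eqref{eq:kh}, \eqref{eq:flow} and $g=u-1+O((u-1)^2)$, it also gives
\[
n^{-1/2}\sum_iU\cdot\nabla g=\sqrt n\,\E_\star[\phi\,(h+v)]+O(n^{-1/2+O(\beta)}).
\]
We have $n^{-1/2}\sum_i\phi=\Gn\phi$ and $\E|\Gn\phi|\le n^{O(\beta)}$. The averaged right side therefore equals
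\[
\E\big[\one_\cE\sqrt n\,\Gn\cT(h+v)\big]+o(1),\qquad\cT f:=\iint\phi\;\E_\star(\phi f)\,\varpi(z)\varpi(z')\,dz\,dz'.
\]
The operator $\cT$ is positive semidefinite. Since $b*\varpi\le2p_\star$,
\[
\E_\star(f\,\cT f)=2\operatorname{Var}_\varpi(b*f)\le2\int f^2\,(b*\varpi)\le4\|f\|^2 .
\]
So $\|\cT\|\le4$, and by \eqref{eq:Th} the contribution of $h$ is at most $CD_n$.

Next, $\cT v=\cT(v\one_\Omega)$, so $\sqrt n|\Gn\cT v|\le\sum_Q\xi_Q\mu_Q$ with $\xi_Q=\sup_{\theta\in Q}|\Gn\cT\tu_\theta|$. Because $\sup|\cT f|\le n^{O(\beta)}\|f\|$, this family is admissible by the argument following \eqref{eq:xi}. By \eqref{eq:Jbound}, the contribution of $v$ is at most $CR^d$. This completes the proof of Proposition~\ref{prop:upper}.\qed

\section{Lower bounds for the support size}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Uniformly over $t>0$,
\[
\Prob(\hk+R^d\le tD_n)\le Ct+o(1),\qquad\Prob(\hk\le tR^d)\le Ct+o(1).
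\]
\end{proposition}

\subsection{The approximation term}

Apply Proposition~\ref{prop:cone} with $G_0=G^{\rm in}$, so that $u_{G_0}=1+h$ and $\|S\|_\HS^2\le T:=C(\hk+R^d)$. For an integer $j\ge4T$, let $E$ be the span of the first $j$ left singular vectors of $S$. Then every positive $G$ on $B_R$ satisfies
\begin{equation}\label{eq:width}
\operatorname{dist}(u_G-u_{G_0},E)\le\sqrt{T/j}\,\|u_G-u_{G_0}\| .
\end{equation}
By Carath\'eodory's theorem, some $G'\in\cP_{j+1}(K)$ matches $G_\star$ on the $j$ continuous functions of $\theta$ given by the coordinates of the projection of $u_\theta$ onto $E$. Then $u_{G'}-1\perp E$. Apply \eqref{eq:width} to $G'$ and to $G_\star$:
\[
\|u_{G'}-1\|=\operatorname{dist}(u_{G'}-1,E)\le\sqrt{T/j}\,\big(\|u_{G'}-1\|+2\|h\|\big).
\]
Hence $H^2(p_{G'},p_\star)\le\|u_{G'}-1\|^2\le16T\|h\|^2/j$. This is at most $j/n$ once $j^2\ge16Tn\|h\|^2$. By the definition of $A_n$,
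\[
A_n\le2+4T+4\sqrt{Tn\|h\|^2}.
\]
If $\hk+R^d\le tD_n$ and $t$ is below a small constant, this forces $n\|h\|^2\ge cD_n/t$. Proposition~\ref{prop:error}(b) and Markov's inequality give the first claim.\qed

\subsection{The volume term}

Let $\mathcal N=\{\theta\in\mathbb Z^d:\delta R\le|\theta|\le2\delta R\}$, so that $|\mathcal N|\asymp R^d$. For $\theta\in\mathcal N$, Gaussian tail bounds give $n\E_\star(u_\theta\one_{\Omega^c})\le n^{O(\delta)}$. Therefore $\|u_\theta\one_\Omega\|\ge1/2$ and $\tu_\theta\le n^{O(\delta)}$. The mode $x_\theta$ solves $x=2\theta-m_\star(x)$, so $|x_\theta-2\theta|\le\gamma$. For any $\theta,\theta'$ in the range of Lemma~\ref{lem:bumps}, its part (a) and Cauchy--Schwarz give
\begin{equation}\label{eq:decay}
\E_\star\tu_\theta\tu_{\theta'}\le C(1+|x_\theta-x_{\theta'}|)^{-d-1}.
\end{equation}

\emph{Many scores are positive.} For $\theta\in\mathcal N$, the function $\tu_\theta$ has mean $o(1)$, second moment one, and supremum $o(\sqrt n)$. By \eqref{eq:decay} and the Lyapunov central limit theorem, $(\Gn\tu_\theta,\Gn\tu_{\theta'})$ converges in law to $N(0,I_2)$. This holds uniformly over pairs in $\mathcal N$ at distance at least $\sqrt R$, and the other pairs form a vanishing fraction. Apply Chebyshev's inequality to the sum of the variables $(\Gn\tu_\theta)_+\wedge1$. With probability $1-o(1)$,
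\begin{equation}\label{eq:positive}
\sum_{\theta\in\mathcal N}(\Gn\tu_\theta)_+\ge cR^d .
\end{equation}

\emph{Positive scores require outer atoms.} Since $1/u\ge2-u$, on $\cE$ the condition \eqref{eq:kkt} gives $\sum_iu_\theta\one_\Omega(1-\bar h-v)\le n$. Centering and normalizing,
\[
(\Gn\tu_\theta)_+\le n^{-1/3}+n^{-1/2}\sum_i\tu_\theta(\bar h+v),\qquad\theta\in\mathcal N .
\]
Let $w=\sum_{\theta\in\mathcal N}\tu_\theta$. Summing over $\mathcal N$,
\[
\sum_{\theta\in\mathcal N}(\Gn\tu_\theta)_+\le o(1)+\frac{\bar h}{\sqrt n}\sum_iw+\sum_Q\mu_Q\sup_{\theta'\in Q}\frac1n\sum_iw\,\tu_{\theta'} .
\]
By Lemma~\ref{lem:bumps}(c), the middle term has mean at most $CR^dn^{17\eps-\delta^2/5}=o(1)$. By \eqref{eq:decay}, $\E_\star w\tu_{\theta'}\le C$. By \eqref{eq:xi} with $\omega=w/\sup w$, each supremum is thus at most $C+n^{-1/2+O(\delta)}\xi_Q(\omega)$. With probability $1-o(1)$, all of them are at most $C+1$.

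At most $\hk$ of the numbers $\mu_Q$ are nonzero. Use \eqref{eq:J}, with Cauchy--Schwarz for the cubes where $\mu_Q\le R^{1/4}$. Together with \eqref{eq:positive}, this shows that with probability $1-o(1)$,
\[
cR^d\le\sum_Q\mu_Q\le C\sqrt{\hk J}+CR^{-1/4}J .
\]
By \eqref{eq:Jbound}, the last term is $o_\Prob(R^d)$. So outside an event of probability $o(1)$, the inequality $\hk\le tR^d$ implies $J\ge cR^d/t$. Markov's inequality and \eqref{eq:Jbound} give the second claim.\qed

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $n$ the claims hold after adjusting constants, because $1\le\hk\le n$ and $1\le A_n\le2n$. For large $n$, the upper bound follows from \eqref{eq:lev} and Proposition~\ref{prop:upper}.

Let $t\le1$ and suppose that $\hk\le tD_n$. Either $\hk\le\sqrt t\,R^d$, or else $R^d<\sqrt t\,D_n$ and so $\hk+R^d\le2\sqrt t\,D_n$. Proposition~\ref{prop:lower} therefore gives \eqref{eq:mainprob}. Taking a small constant $t$ gives the lower bound in \eqref{eq:main}.
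\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
If $G_\star$ has $s$ atoms, then $A_n\le s$, which gives (ii). Parts (i) and (iii) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:approx}, since $R^d\le CL_n^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
By Proposition~\ref{prop:error}(b), $nH^2(p_{\hG},p_\star)\le CD_n/\alpha$ with probability at least $1-\alpha/2$. By \eqref{eq:mainprob}, for large $n$ we have $\hk\ge c\alpha^2D_n$ with probability at least $1-\alpha/2$. So $C_\alpha=C\alpha^{-3}$ suffices. The bound on the radius is \eqref{eq:main}.
\end{proof}

\appendix
\section{Proof of auxiliary results}\label{app}

The Hermite polynomial of index $\alpha$ has mean $\theta^\alpha$ under $N(\theta,I)$, and second moment at most $\alpha!\,e^{2|\theta|\sqrt{|\alpha|}}$. As shown in \cite[Appendix~B.2]{HSW}, Cauchy--Schwarz then gives, for $G,G'\in\cP(B_T)$,
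\begin{equation}\label{eq:moment}
\Big|\int\theta^\alpha\,d(G-G')\Big|\le2H(p_G,p_{G'})\sqrt{\alpha!}\;e^{T\sqrt{|\alpha|}} .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:local}}

Let $\ell=\lceil L_n\rceil$, so that $\rho^2=2\ell$. For $|\alpha|\le2\ell$ we have $\sqrt{\alpha!}\le\rho^{|\alpha|}$ and $e^{7R\rho}=n^{o(1)}$. So \eqref{eq:moment} bounds the $\alpha$th moment of $G-G_\star$ by $n^{-1/2+o(1)}\rho^{|\alpha|}$. The coefficients of the polynomial $|\theta|^{2\ell}$ sum to $d^\ell=n^{o(1)}$, and $(\gamma/\rho)^{2\ell}=n^{-1+o(1)}$. Hence
\[
\int(|\theta|/\rho)^{2\ell}\,d(G+G_\star)\le n^{-1/2+o(1)},
\]
which bounds $G(B_\rho^c)$.

The inequality $|\theta^\alpha|\le\rho^{|\alpha|}(|\theta|/\rho)^{2\ell}$ holds outside $B_\rho$ when $|\alpha|\le2\ell$, and inside $B_\rho$ when $|\alpha|>2\ell$. It follows that for \emph{every} $\alpha$,
\[
\Big|\int\theta^\alpha\,d(G|_{B_\rho}-G_\star)\Big|\le n^{-1/2+o(1)}\rho^{|\alpha|}.
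\]
Expanding $\theta^\alpha e^{\theta\cdot x-|\theta|^2/2}$ in powers of $\theta$ gives
\[
\big|\partial^\alpha(r_{G|B_\rho}-r_\star)(x)\big|\le n^{-1/2+o(1)}\rho^{|\alpha|}e^{\sqrt d\,\rho|x|+d\rho^2/2}.
\]
Here $e^{d\rho^2/2}=n^{o(1)}$. Dividing by $r_\star$ and using Leibniz's rule proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:bumps}}

(a) The density $\tu_\theta^2p_\star$ is proportional to $\one_\Omega\,e^{2\theta\cdot x-|x|^2/2}/r_\star(x)$. Since $\Omega$ and $\log r_\star$ are convex, along each ray from $x_\theta$ it equals $e^{-|x-x_\theta|^2/2}$ times a nonincreasing function. So $|x-x_\theta|$ is stochastically dominated by the norm of a standard Gaussian vector, which gives the moment bounds.

The gradient $\nabla_\theta\log\tu_\theta(x)$ is $x$ minus the mean of this density. The higher derivatives are constant multiples of its cumulants, and are therefore bounded. This gives the bound on $\partial_\theta^\alpha\tu_\theta$.

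(b) The gradient $\theta-m_\star$ of $\log u_\theta$ does not vanish. So $u_\theta$ attains its maximum over $\Omega$ at a boundary point $y$, where this gradient is parallel to the inner unit normal $e$. Consider the points
\[
x=y+z+te,\qquad z\perp e,\quad|z|\le1,\quad1/R\le t\le2/R .
\]
They fill a volume at least $c/R$. They lie in $\Omega$, because $\Psi(x)-\Psi(y)\le-Rt+(1+t^2)/2\le0$. In particular $np_\star(x)\ge cR^{3/2}$. They also satisfy $u_\theta(x)\ge cu_\theta(y)$, because $\log u_\theta$ has gradient $O(R)$ and bounded Hessian. Hence $n\|u_\theta\one_\Omega\|^2\ge cR^{1/2}u_\theta(y)^2$.

(c) Translation by $tR\theta/|\theta|$ maps $B_{tR}$ into $\Omega$. It multiplies the density $\tu_\theta^2p_\star$ by at least $e^{t^2R^2/2-\gamma tR}$. So $\|\tu_\theta\one_{B_{tR}}\|\le n^{-t^2/4+o(1)}$. By Cauchy--Schwarz,
\[
\E_\star\tu_\theta\le\|\tu_\theta\one_{B_{tR}}\|+\|\one_{B_{tR}^c}\|\le n^{-t^2/4+o(1)}.
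\]
This proves the lemma.\qed

\subsection{The oracle model size}

\begin{lemma}\label{lem:approx}
If $G_\star\in\cP(K)$ is supported on an affine subspace of dimension $j\ge1$, then $A_n\le CL_n^j$. Under the hypotheses of Theorem~\ref{thm:examples}(iii), also $A_n\ge cL_n^j$ for all large $n$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil3L_n\rceil$. By Carath\'eodory's theorem, some $G$ on $\supp G_\star$ with at most $\binom{\ell+j}j$ atoms matches all moments of $G_\star$ of degree at most $\ell$. The Hermite expansion gives
\[
H^2(p_G,p_\star)\le\int|p_G-p_\star|\le\|r_G-r_\star\|_{L_2(N(0,I))}\le2\Big(\sum_{l>\ell}\frac{(d\gamma^2)^l}{l!}\Big)^{1/2}\le\frac1n .
\]

For the lower bound, rotate so that the subspace is parallel to the first $j$ coordinate axes. Let $\ell=\lfloor L_n/8\rfloor$, and let $G\in\cP_s(K)$ with $s<\binom{\ell+j}j$. Some nonzero polynomial $P(\theta_1,\dots,\theta_j)$ of degree at most $\ell$ vanishes on $\supp G$. Normalize its coefficients to have absolute sum one.

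Expand $P$ in Legendre polynomials on a fixed cube inside the given ball. Their coefficients are at most $e^{O(\ell)}$, so $\int P^2dG_\star\ge e^{-O(\ell)}=n^{-o(1)}$. On the other hand, \eqref{eq:moment} gives
\[
\int P^2dG_\star=\int P^2\,d(G_\star-G)\le n^{1/8+o(1)}H(p_G,p_\star).
\]
Thus $H^2(p_G,p_\star)\ge n^{-1/4-o(1)}>s/n$, and so $A_n\ge\binom{\ell+j}j$.
\end{proof}

\end{document}
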